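\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Weyl formula for annuli]{A short proof of the Weyl formula for planar annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, M\"uller, Wang and Wang proved a two-term Weyl formula for the Dirichlet Laplacian on an annulus with radii $r<R$. Their remainder is $O(\mu^{2/3})$ in general and $O(\mu^{131/208}(\log\mu)^{18627/8320})$ when $\pi^{-1}\arccos(r/R)$ is rational. We give a short proof which yields the second bound for all radii, and for disks. Sturm's theorem turns the counting function into a sum of integer parts, so no eigenvalue has to be located. Splitting this sum into arithmetic progressions then reduces it to Huxley's estimate for rounding error sums.
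\end{abstract}

\maketitle

\section{Introduction}

For a bounded planar domain $D$ with Dirichlet eigenvalues $0<\mu_1^2\le\mu_2^2\le\cdots$, put $\mathscr N_D(\mu)=\#\{k:\mu_k\le\mu\}$ and define $\mathscr R_D(\mu)$ by
\[
\mathscr N_D(\mu)=\frac{\mathrm{Area}(D)}{4\pi}\mu^2-\frac{\mathrm{Length}(\partial D)}{4\pi}\mu+\mathscr R_D(\mu).
\]
H.~Weyl found the first term \cite{Weyl1} and conjectured that $\mathscr R_D(\mu)=o(\mu)$ \cite{Weyl2}. V.~Ivrii \cite{Ivrii} confirmed this for smooth domains whose periodic billiard trajectories have measure zero.

When the variables separate, counting eigenvalues is close to counting lattice points, and one can hope to save a power of $\mu$. For disks, N.~Kuznetsov and B.~Fedosov \cite{KF} and Y.~Colin de Verdi\`ere \cite{CdV} obtained $O(\mu^{2/3})$, and J.~Guo, W.~Wang and Z.~Wang \cite{GWW} lowered the exponent by $1/495$. The bound of M.~Huxley \cite{Huxley3} in the circle problem is $O(\mu^\theta(\log\mu)^\Theta)$, where
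\begin{equation}\label{theta}
\theta=\frac{131}{208},\qquad \Theta=\frac{18627}{8320}.
\end{equation}
J.~Guo, W.~M\"uller, W.~Wang and Z.~Wang \cite{GMWW} reached this bound for disks; see also \cite{HuxleyDisc}.

The main theorem of \cite{GMWW} concerns the annulus
\[
\mathscr D=\{x\in\mathbb R^2: r<|x|<R\},\qquad 0<r<R.
\]
It states that $\mathscr R_{\mathscr D}(\mu)=O(\mu^{2/3})$, and that Huxley's bound holds if $\pi^{-1}\arccos(r/R)\in\mathbb Q$. Its authors left open whether the last condition is needed. J.~Guo, T.~Jiang, Z.~Wang and X.~Yang \cite{GJWY} extended the method to shells and to the Neumann problem. They lowered the exponent to $0.628966\ldots+\epsilon$ under the same condition, and again have $2/3$ without it.

We prove the following statement, which contains both parts of the theorem of \cite{GMWW} because $\theta<2/3$.

\begin{theorem}\label{main}
For all $0<r<R$, as $\mu\to\infty$,
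\[
\mathscr N_{\mathscr D}(\mu)=\frac{R^2-r^2}{4}\mu^2-\frac{R+r}{2}\mu+O\bigl(\mu^{\theta}(\log\mu)^{\Theta}\bigr).
\]
The same formula with $r=0$ holds for the disk of radius $R$.
\end{theorem}

As far as we know, this bound is new when $\pi^{-1}\arccos(r/R)$ is irrational.

\begin{remark}
As in \cite{CdV,GMWW,GJWY}, we first pass from eigenvalues to lattice points and then count the latter. Both steps become shorter.

In \cite{GMWW} each zero of a cross-product of Bessel functions is approximated, in four ranges, with the help of stationary phase, Olver's uniform expansions and Airy functions. The resulting lattice points are translated by varying amounts, which calls for a second lattice point problem. Here we fix $\mu$ and count the eigenvalues in each angular mode at once. Only $O(\mu^{3/5})$ modes have a turning point near the boundary, and an error $O(1)$ in each of these is harmless. The other modes need two elementary lemmas. See Sections \ref{sec-phase} and \ref{sec-reduction}.

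The lattice points lie under a curve with two points of infinite curvature. In \cite{GMWW} they are counted along lines parallel to the tangents at those points, which requires rational slopes. We instead cut the curve into pieces of geometrically decreasing length, and sum over the $j$th piece in progressions modulo $2^j$. The slopes then play no role, and one argument covers both points. See Section \ref{sec-lattice}.
\end{remark}

\begin{remark}
The only deep result we quote is Huxley's estimate, Proposition \ref{huxley} below. It is also the source of the exponent in \cite{GMWW}. Apart from it we use Sturm's oscillation theorem and the textbook formulas in Appendix \ref{app}.

Several ideas are borrowed. The count of eigenvalues by Bessel phases (Proposition \ref{exact}) and its comparison with sums of integer parts appear in the work of N.~Filonov, M.~Levitin, I.~Polterovich and D.~Sher \cite{FLPSann} on P\'olya's conjecture for annuli. Lemma \ref{osc} is a weak form of their bounds in \cite{FLPSphase}; we prove it directly by Pr\"ufer's substitution. Shearing the lattice and exchanging the axes are standard devices (see \cite{HuxleyBook}), and \cite{GMWW} also applies Huxley's estimate to inverse functions on dyadic ranges. What we add there is a modulus that grows as the singular point is approached.
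\end{remark}

\emph{Notations:} We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ when $f\ll g\ll f$. Implied constants may depend on $r$ and $R$, and $\mu$ is always large. We set $\rho(x)=\lfloor x\rfloor-x+1/2$.

\section{The phase of Bessel functions}\label{sec-phase}

Let $n\ge0$ be an integer. For $x>0$ write
\begin{equation}\label{polar}
J_n(x)=A_n(x)\sin\pi\phi_n(x),\qquad Y_n(x)=-A_n(x)\cos\pi\phi_n(x),
\end{equation}
where $A_n>0$ and $\phi_n$ is continuous with $\phi_n(0+)=0$. By \eqref{A-phase}, $\phi_n'>0$. We compare $\phi_n(x)$ with $S_n(x)=xg(n/x)$, where
\[
g(t)=\frac1\pi\bigl(\sqrt{1-t^2}-t\arccos t\bigr)\quad(0\le t\le1),\qquad g(t)=0\quad(t>1).
\]
For $x>n$ we have $\pi S_n'(x)=\sqrt{x^2-n^2}/x$. Also $S_n(x)=x/\pi-n/2+o(1)$ as $x\to\infty$ with $n$ fixed, so \eqref{A-phase} gives
\begin{equation}\label{limit}
\lim_{x\to\infty}\bigl(\phi_n(x)-S_n(x)\bigr)=1/4 .
\end{equation}

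\begin{lemma}\label{osc}
The function $w(x)=x^2(x^2-n^2)^{-3/2}$ decreases on $(n,\infty)$, and
\[
|\phi_n(a)-S_n(a)-1/4|\le w(a)\qquad\text{for all } a>n.
\]
\end{lemma}

\begin{proof}
Put $p=\sqrt{x^2-n^2}$. Differentiation gives
\begin{equation}\label{wprime}
-w'=\frac{x^3+2n^2x}{p^5}\ge\frac{x^3}{p^5}=\frac{pw^2}{x}>0 .
\end{equation}
The function $u=A_n\sin\pi(\phi_n-\phi_n(a))$ is a linear combination of $J_n$ and $Y_n$, so it solves Bessel's equation $(xu')'=-p^2u/x$. Moreover $u(a)=0$ and $u'(a)>0$. Let $\omega$ be the continuous argument of $xu'+ipu$ on $[a,\infty)$ with $\omega(a)=0$. The equation gives
\begin{equation}\label{prufer}
\omega'=\frac px+\frac{p'}{p}\sin\omega\cos\omega=\frac px\Bigl(1+\frac w2\sin2\omega\Bigr),
\end{equation}
and hence
\[
\Bigl(\omega+\frac w4\cos2\omega-\pi S_n\Bigr)'=-\frac{pw^2}{4x}\sin^22\omega+\frac{w'}4\cos2\omega .
\]
By \eqref{wprime} the right side is at most $-w'/2$ in absolute value. Integrating from $a$ to any $b>a$, we obtain
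\begin{equation}\label{integrated}
|\omega(b)-\pi S_n(b)+\pi S_n(a)|\le\frac{w(a)-w(b)}2+\frac{w(a)+w(b)}4\le w(a).
\end{equation}

Let $b_k$ be the $k$th zero of $u$ in $(a,\infty)$, so that $\phi_n(b_k)-\phi_n(a)=k$. The zeros of $u$ are the points where $\omega\in\pi\mathbb Z$, and $\omega'>0$ at these points by \eqref{prufer}. Therefore $\omega(b_k)=k\pi$, and \eqref{integrated} becomes
\[
\pi\,\bigl|(\phi_n-S_n)(b_k)-(\phi_n-S_n)(a)\bigr|\le w(a).
\]
Now let $k\to\infty$ and use \eqref{limit}.
\end{proof}

\begin{lemma}\label{nonosc}
If $x$ is sufficiently large and $n\ge x+x^{3/5}$, then $0<\phi_n(x)\le1/x$.
\end{lemma}

\begin{proof}
The second integrand in \eqref{A-Y} is nonnegative. Thus for $0<s\le x$,
\[
-Y_n(s)\ge-1+\frac1\pi\int_{x^{-1/3}}^{2x^{-1/3}}(e^{nt}-1)e^{-x\sinh t}\dd t .
\]
In this range $e^{nt}\ge2$, $x\sinh t=xt+O(1)$ and $(n-x)t\ge x^{4/15}$. So the integral is $\gg x^{-1/3}\exp(x^{4/15})$, and $-Y_n\ge x$ on all of $(0,x]$. By \eqref{polar} and $\phi_n(0+)=0$, it follows that $0<\phi_n(x)<1/2$. Since $|J_n|\le1$,
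\[
\phi_n(x)\le\tan\pi\phi_n(x)=-J_n(x)/Y_n(x)\le1/x.\qedhere
\]
\end{proof}

The two lemmas give all we need to know about Bessel functions.

\begin{theorem}\label{phase}
For sufficiently large $x$, uniformly in $n\ge0$,
\[
\phi_n(x)=xg(n/x)+\tfrac14\mathbf 1_{\{n\le x\}}+
\begin{cases}
O(x^{-2/5}) & \text{if } |n-x|\ge x^{3/5},\\
O(1) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
If $n\ge x+x^{3/5}$, use Lemma \ref{nonosc}. If $n\le x-x^{3/5}$, then $x^2-n^2\ge x^{8/5}$, so $w(x)\le x^{-2/5}$ and we use Lemma \ref{osc}.

In the remaining case $n\ge1$. Put $x_0=n+n^{1/3}$. Then $x_0^2-n^2\asymp n^{4/3}$, whence $w(x_0)\ll1$ and $S_n(x_0)\le n^{1/3}\sqrt{x_0^2-n^2}/n\ll1$. By Lemma \ref{osc}, $\phi_n-S_n=O(1)$ on $[x_0,\infty)$, and in particular $\phi_n(x_0)\ll1$. On $(0,x_0]$ both $\phi_n$ and $S_n$ are nonnegative and nondecreasing, so both are $O(1)$ there.
\end{proof}

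\section{From eigenvalues to lattice points}\label{sec-reduction}

From now on $0\le r<R$. When $r=0$ we let $\mathscr D$ be the disk, and we read $\phi_n(0)$ and $rg(t/r)$ as $0$.

\begin{proposition}\label{exact}
We have
\[
\mathscr N_{\mathscr D}(\mu)=\sum_{|n|\le R\mu}\bigl\lfloor\phi_{|n|}(R\mu)-\phi_{|n|}(r\mu)\bigr\rfloor .
\]
\end{proposition}

\begin{proof}
Let $r>0$. In polar coordinates the spectrum splits into the spectra of the problems
\[
-v''-\frac{v'}{s}+\frac{n^2}{s^2}v=\lambda v,\qquad v(r)=v(R)=0\qquad(n\in\mathbb Z).
\]
The Rayleigh quotient shows that $\lambda\ge n^2/R^2$, so only $|n|\le R\mu$ contribute. By Sturm's oscillation theorem, the number of eigenvalues $\lambda\le\mu^2$ is the number of zeros in $(r,R]$ of a nontrivial solution with $\lambda=\mu^2$ and $v(r)=0$. One such solution is
\[
v(s)=A_{|n|}(\mu s)\sin\pi\bigl(\phi_{|n|}(\mu s)-\phi_{|n|}(\mu r)\bigr).
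\]
As $\phi_{|n|}$ is strictly increasing, the number of its zeros is the stated integer part.

For the disk the same Rayleigh bound holds. The $n$th mode contributes the number of zeros of $J_{|n|}$ in $(0,R\mu]$, which is $\lfloor\phi_{|n|}(R\mu)\rfloor$ by \eqref{polar}.
\end{proof}

Let $G(t)=Rg(t/R)-rg(t/r)$ for $0\le t\le R$. Put $\tau_n=0$ if $|n|\le r\mu$ and $\tau_n=1/4$ otherwise. For real $c$ define the lattice counting function
\[
\mathcal N_c(\mu)=\sum_{|n|\le R\mu}\bigl\lfloor\mu G(|n|/\mu)+\tau_n+c\bigr\rfloor .
\]

\begin{theorem}\label{reduction}
There is a constant $C$ such that, with $\varepsilon=C\mu^{-2/5}$,
\[
\mathcal N_{-\varepsilon}(\mu)-C\mu^{3/5}\le\mathscr N_{\mathscr D}(\mu)\le\mathcal N_{\varepsilon}(\mu)+C\mu^{3/5}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{phase}, for $|n|\le R\mu$ the difference
\[
\phi_{|n|}(R\mu)-\phi_{|n|}(r\mu)-\mu G(|n|/\mu)-\tau_n
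\]
is $O(\mu^{-2/5})$ unless $|n|$ lies within $(R\mu)^{3/5}$ of $r\mu$ or $R\mu$. For these $O(\mu^{3/5})$ values of $n$ it is $O(1)$. Insert this in Proposition \ref{exact} and use the monotonicity of the integer part.
\end{proof}

\section{Lattice counting and proof of Theorem \ref{main}}\label{sec-lattice}

Since $3/5<\theta$, Theorem \ref{main} is a consequence of Theorem \ref{reduction} and the following result, applied with $c=\pm\varepsilon$.

\begin{theorem}\label{lattice}
Uniformly for $|c|\le1$,
\[
\mathcal N_c(\mu)=\frac{R^2-r^2}4\mu^2-\frac{R+r}2\mu+2cR\mu+O\bigl(\mu^\theta(\log\mu)^\Theta\bigr).
\]
\end{theorem}

We quote Huxley's estimate \cite[Proposition 3, Case A]{Huxley3} in the form in which it is recorded in \cite[Section 4]{GMWW}.

\begin{proposition}[Huxley]\label{huxley}
Let $M,N,C_1,\dots,C_4\ge2$ and $T=MN$. Suppose that a real function $F\in C^3[1,2]$ satisfies $C_j^{-1}\le|F^{(j)}|\le C_j$ for $j=1,2,3$, and that
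\begin{equation}\label{range}
C_4^{-1}T^{141/10}(\log T)^{1083/280}\le M^{164/5}\le C_4T^{181/10}(\log T)^{2907/1400}.
\end{equation}
Then for $M\le M_2\le2M$,
\[
\sum_{M\le m\le M_2}\rho\bigl(NF(m/M)\bigr)\ll T^{\theta/2}(\log T)^\Theta,
\]
with a constant depending only on $C_1,\dots,C_4$.
\end{proposition}

We need only the case $N=M$. There \eqref{range} holds with an absolute constant $C_4$, because $141<164<181$. The next lemma removes the conditions on the first derivative and the lower bound on the third.

\begin{lemma}\label{block}
Let $K\ge2$, let $B-A\asymp K$, and let $f\in C^3[A,B]$ be real with
\[
|f''|\asymp K^{-1},\qquad |f'''|\ll K^{-2}.
\]
Suppose that $f'''\ge0$ throughout or $f'''\le0$ throughout. Then
\[
\sum_{A<n\le B}\rho(f(n))\ll K^\theta(\log K)^\Theta,
\]
with a constant depending only on those in the hypotheses.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Replacing $f(x)$ by $f(-x)$ on $[-B,-A]$ changes the sum by $O(1)$, so we may assume that $f'''\ge0$. Subtracting an integer multiple of $x$ from $f$ does not change the sum. Since $f'$ varies by $O(1)$ on $[A,B]$, we may therefore also assume that $f'<0$ and $|f'|\asymp1$.

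Let $h:[A',B']\to[A,B]$ be the inverse of $f$, where $A'=f(B)$ and $B'=f(A)$. Then $B'-A'\asymp K$ and, at corresponding points,
\[
h'=\frac1{f'},\qquad h''=-\frac{f''}{(f')^3},\qquad h'''=\frac{3(f'')^2-f'f'''}{(f')^5}.
\]
As $f'f'''\le0$, we get $|h^{(j)}|\asymp K^{1-j}$ for $j=1,2,3$. Put $m_0=\lceil A'\rceil$ and $M=\lfloor B'\rfloor-m_0\asymp K$. Proposition \ref{huxley}, with $N=M$ and $F(y)=M^{-1}h(m_0+M(y-1))$, gives
\begin{equation}\label{hsum}
\sum_{A'<m\le B'}\rho(h(m))\ll K^\theta(\log K)^\Theta .
\end{equation}

To return to $f$, consider the part of the rectangle $(A,B]\times(A',B']$ where $y\le f(x)$, or equivalently $x\le h(y)$. Let $V$ be its area and $P$ the number of its integer points. Counting by columns and applying \eqref{A-euler} to $f-A'$, we find
\begin{align*}
P&=\sum_{A<n\le B}\bigl(f(n)-A'+\rho(f(n))-\rho(A')\bigr)\\
&=V-\rho(A)(B'-A')-\rho(A')(B-A)+\sum_{A<n\le B}\rho(f(n))+O(1).
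\end{align*}
Counting by rows gives the same formula with $(f,A,B)$ and $(h,A',B')$ interchanged. This leaves the first three terms together unchanged. So the sum in the lemma differs from the sum in \eqref{hsum} by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Write $\lfloor y\rfloor=y-1/2+\rho(y)$ in the definition of $\mathcal N_c(\mu)$. We have $\int_0^1g=1/8$, and $g'(t)=-\pi^{-1}\arccos t$ is monotone and bounded on $[0,1]$. Hence \eqref{A-euler} gives
\[
\sum_{|n|\le x}xg(|n|/x)=xg(0)+2\Bigl(\frac{x^2}8-\frac{xg(0)}2+O(1)\Bigr)=\frac{x^2}4+O(1).
\]
Using this with $x=R\mu$ and $x=r\mu$, we obtain
\[
\sum_{|n|\le R\mu}\Bigl(\mu G(|n|/\mu)+\tau_n+c-\frac12\Bigr)=\frac{R^2-r^2}4\mu^2+\frac{R-r}2\mu+(2c-1)R\mu+O(1).
\]
These are the main terms of the theorem. It remains to prove that
\begin{equation}\label{goal}
\sum_{a\mu<n\le b\mu}\rho\bigl(\mu G(n/\mu)+\gamma\bigr)\ll\mu^\theta(\log\mu)^\Theta
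\end{equation}
uniformly in $\gamma\in\mathbb R$, for $(a,b)=(r,R)$ and, if $r>0$, for $(a,b)=(0,r)$.

Put $\ell=b-a$, and let $j_0$ be the least integer with $8^{-j_0}\mu<2$. For $0\le j<j_0$ let
\[
I_j=\{x:4^{-j-1}\ell\mu\le b\mu-x<4^{-j}\ell\mu\}.
\]
These intervals cover $(a\mu,b\mu]$ except for an interval of length $4^{-j_0}\ell\mu\ll\mu^{1/3}$, where we estimate trivially.

Fix $j$, and put $q=2^j$ and $K=\mu/q^3\ge2$. Write $n\in I_j$ as $n=qk+s$ with $0\le s<q$. For fixed $s$ the variable $k$ runs over an interval of length $3\ell K/4$, on which we consider
\[
f(k)=\mu G\bigl((qk+s)/\mu\bigr)+\gamma .
\]
Here $t=(qk+s)/\mu$ satisfies $b-t\asymp q^{-2}$. By Lemma \ref{derivatives} below, $f'''$ does not change sign and
\[
|f''|=\frac{q^2}{\mu}|G''(t)|\asymp\frac{q^3}{\mu}=\frac1K,\qquad
|f'''|=\frac{q^3}{\mu^2}|G'''(t)|\ll\frac{q^6}{\mu^2}=\frac1{K^2}.
\]
The constants do not depend on $\mu$, $j$, $s$ or $\gamma$. By Lemma \ref{block}, each of the $q$ progressions contributes $O(K^\theta(\log\mu)^\Theta)$. The sum in \eqref{goal} is therefore
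\[
\ll\mu^{1/3}+\mu^\theta(\log\mu)^\Theta\sum_{j\ge0}2^{(1-3\theta)j},
\]
and the series converges because $\theta>1/3$.
\end{proof}

\begin{lemma}\label{derivatives}
Let $(a,b)$ be as in \eqref{goal}. The restriction of $G$ to $[a,b)$ is smooth, its third derivative does not change sign, and
\[
|G''(t)|\asymp(b-t)^{-1/2},\qquad |G'''(t)|\ll(b-t)^{-3/2}.
\]
\end{lemma}

\begin{proof}
On $[r,R)$ we have $\pi G''=(R^2-t^2)^{-1/2}$ and $\pi G'''=t(R^2-t^2)^{-3/2}\ge0$. On $[0,r)$,
\begin{align*}
\pi G''&=(R^2-t^2)^{-1/2}-(r^2-t^2)^{-1/2},\\
\pi G'''&=t\bigl((R^2-t^2)^{-3/2}-(r^2-t^2)^{-3/2}\bigr)\le0,
\end{align*}
and $(R^2-t^2)^{-1/2}\le(r/R)(r^2-t^2)^{-1/2}$. In both cases $b^2-t^2\asymp b-t$, and the bounds follow.
\end{proof}

\begin{remark}
Proposition \ref{huxley} was used only in \eqref{hsum}. Any bound $O(M^\alpha(\log M)^\beta)$ for its case $N=M$, with $\alpha\ge3/5$ and $\beta\ge0$, gives Theorem \ref{main} with $(\alpha,\beta)$ in place of $(\theta,\Theta)$. In particular, van der Corput's second derivative estimate \cite{vdC} is enough for the remainder $O(\mu^{2/3})$.
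\end{remark}

\appendix

\section{Some classical formulas}\label{app}

In terms of the usual Bessel phase $\theta_n$, the function in \eqref{polar} is $\phi_n=\theta_n/\pi+1/2$. By \cite[10.18.3, 10.18.8, 10.18.18]{DLMF}, for each fixed $n$,
\begin{equation}\label{A-phase}
\phi_n'(x)=\frac{2}{\pi^2xA_n(x)^2},\qquad \phi_n(x)=\frac x\pi-\frac n2+\frac14+o(1)\quad(x\to\infty).
\end{equation}
No uniformity in $n$ is required here. For $s>0$ we have $|J_n(s)|\le1$ and
\begin{equation}\label{A-Y}
\pi Y_n(s)=\int_0^\pi\sin(s\sin t-nt)\dd t-\int_0^\infty\bigl(e^{nt}+(-1)^ne^{-nt}\bigr)e^{-s\sinh t}\dd t ;
\end{equation}
see \cite[10.14.1, 10.9.7]{DLMF}.

Finally, if $f\in C^1[A,B]$ and $f'$ is monotone, then
\begin{equation}\label{A-euler}
\sum_{A<n\le B}f(n)=\int_A^Bf(x)\dd x+\rho(B)f(B)-\rho(A)f(A)+O\bigl(\max|f'|\bigr).
\end{equation}
This is Euler's summation formula. Its remainder $-\int_A^Bf'\rho$ is bounded by the second mean value theorem, since $\rho$ has a bounded primitive.

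\end{document}
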